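\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\cU{{\mathcal U}}
\def\cO{{\mathcal O}}
\def\cC{{\mathcal C}}
\def\cS{{\mathcal S}}
\def\tM{{\widetilde M}}
\def\eps{\varepsilon}

\begin{document}

\title[Anosov flows tangent to a second foliation]{The Verjovsky conjecture for Anosov flows tangent to a second foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Codimension one Anosov flow, Verjovsky conjecture, invariant foliation}
\subjclass[2020]{Primary: 37D20; secondary: 37C86, 37D30}

\begin{abstract}
In this paper we determine the codimension one Anosov flows, in dimension at least four, which are tangent to a codimension one foliation other than their weak stable foliation. They are all orbit equivalent to algebraic flows. No transverse regularity is assumed. The proof rests on a distortion theorem of Koebe type, which holds in these dimensions for every codimension one flow that is not a suspension. It also shows that the flow is a suspension as soon as one weak stable leaf can be slid entirely, along unstable leaves, into another one.
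\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A smooth flow $\phi$ on a closed connected manifold $M$, with generator $X$, is \textit{Anosov} if it preserves a splitting
$$TM=E^s\oplus\RR X\oplus E^u$$
where $E^s$ is uniformly contracted and $E^u$ is uniformly expanded. It is of \textit{codimension one} if, possibly after reversing time, $\dim E^u=1$. We always adopt this convention, and we call the flow a \textit{suspension} if it has a global cross-section.

In dimension at least four, the literature contains two families of such flows:

-- \textit{Suspensions of hyperbolic toral automorphisms} (\S~\ref{sub:susp}). Up to finite covers they are the only algebraic examples. This follows from the work of P.~Tomter \cite{To}, which T.~Barbot and C.~Maquera extended to actions of nilpotent Lie groups \cite{BM3}.

-- \textit{Flows on circle bundles over hyperbolic $3$-manifolds} (\S~\ref{sub:fmp}), recently built from Cannon--Thurston maps by S.~Fenley, K.~Mann and R.~Potrie \cite{FMP}.

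The Verjovsky conjecture \cite{Ve} predicted that only the first family exists, up to orbit equivalence. The second family disproves it. The question is now to understand which flows are algebraic, and what the others look like.

The classical positive results assume something about the fundamental group or about the invariant bundles as a whole. The conjecture holds if $\pi_1(M)$ is solvable \cite{Pl2,Ma1}, if $E^s\oplus E^u$ is integrable \cite{Pl1}, or if the bundles are regular enough \cite{Gh1,Si}. It also holds if, in the universal covering $\tM$, \textit{every} weak unstable leaf meets \textit{every} weak stable leaf (see \cite{BM2}). Our first result applies to all exotic flows, and reduces this last condition to a single pair of leaves. Lengths along unstable leaves are measured with the Margulis measure.

\medskip
\noindent\textbf{Theorem \ref{th:koebe}.}
\textit{Let $\phi$ be a codimension one Anosov flow, with $\dim M\geq4$, which is not a suspension. There is $R_0$ such that, for every strong unstable segment $[p,p']$ of length $1$ in $\tM$, the closed ball of radius $R_0$ about $p$ in its strong stable leaf contains a point whose unstable leaf misses the weak stable leaf of $p'$. In particular, there is no pair of distinct weak stable leaves $L$, $L'$ in $\tM$ such that all unstable leaves meeting $L$ meet $L'$.}
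\medskip

This is false in dimension three (\S~\ref{sub:three}). It can be read as an analogue of the Koebe distortion theorem: the scale at which an unstable holonomy has bounded distortion is comparable to the distance to the boundary of its domain.

Our main result deals with a \textit{second foliation}, by which we mean a continuous codimension one foliation whose leaves are unions of weak unstable leaves (Definition~\ref{def:second}).

\medskip
\noindent\textbf{Theorem \ref{th:main}.}
\textit{A codimension one Anosov flow with $\dim M\geq4$ has a second foliation if and only if it is orbit equivalent to the suspension of a hyperbolic toral automorphism having a real eigenvalue of modulus less than $1$.}
\medskip

Here again dimension three is different, since the weak unstable foliation is then a second foliation. For foliations with $C^1$ leaves, nothing has to be assumed about unstable leaves:

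\medskip
\noindent\textbf{Corollary \ref{cor:unique}.}
\textit{Let $\phi$ be a codimension one Anosov flow, with $\dim M\geq4$, which is not a suspension. Then $E^s\oplus\RR X$ is the only continuous hyperplane field which contains $X$ and is tangent to a foliation.}
\medskip

Thus in dimension four the Verjovsky conjecture holds as soon as $E^s$ has a dynamically coherent dominated splitting. In any dimension, joint integrability of $E^u$ with an invariant subbundle of corank one in $E^s$ is enough to produce a cross-section (\S~\ref{sub:dom}). We do not obtain a classification of all codimension one flows; see \S~\ref{sub:open}.

Let us describe the proof. If $\phi$ is not a suspension, the holonomy from one stable leaf to another is defined only on a proper open set. When $\dim E^s\geq2$, we find a binary tree in this set converging to its boundary. We then look at the tree from the intermediate stable leaves. A packing argument shows that, in each of them, some branch stays bounded. A volume argument shows that, in some of them, long pieces of branches are turned inside out, as by an inversion. Such an inversion would force two leaves of a second foliation through one point.

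The incompatibility between inversions and invariant foliations is familiar for boundaries of homogeneous spaces of negative curvature \cite{Pa,CP}. Here there is no homogeneous model, and the inversions are defined only along branches. The comparison of nearby configurations in Lemma~\ref{le:sudden} is in the spirit of Fenley's study of branching in dimension three \cite{Fe}, and Proposition~\ref{pro:rise} uses the selection argument of the Pliss lemma.

\subsection*{Notations}
We write $m=\dim E^s\geq2$ and $\Gamma=\pi_1(M)$. The strong leaves through $p\in\tM$ are $W^s(p)$ and $W^u(p)$. The Riemannian metric is chosen so that $e^{-bs}|v|\leq|D\phi^sv|\leq e^{-as}|v|$ for $v\in E^s$ and $s\geq0$, where $0<a\leq b$. The topological entropy is $h$.

\subsection*{Organization of the paper}
Section~\ref{sec:prel} introduces the domains of unstable holonomies and second foliations. Section~\ref{sec:ex} describes them in the known examples. Section~\ref{sec:class} contains the proofs. It begins with two general results on trees (\S~\ref{sub:trees}). Theorem~\ref{th:koebe} is proved in \S~\ref{sub:koebe}, and Theorem~\ref{th:main} in \S\S~\ref{sub:main}--\ref{sub:two}. Section~\ref{sec:concl} draws the consequences. The classical facts that we use are collected in Section~\ref{sec:app}.

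\section{Preliminaries}\label{sec:prel}

\subsection{Leaf spaces}
Let $\cL$ and $\cU$ be the spaces of weak stable and weak unstable leaves in $\tM$. They are manifolds, not necessarily Hausdorff, of dimensions $1$ and $m$. A point $p\in\tM$ lies on leaves $x(p)\in\cL$ and $y(p)\in\cU$. This identifies the orbit space with an open subset $\cO$ of $\cL\times\cU$ (\S~\ref{sub:ver}). Put
$$P_x=\{y:(x,y)\in\cO\},\qquad J_y=\{x:(x,y)\in\cO\}.$$
These are open subsets of $\cU$ and $\cL$. The leaf $W^s(p)\approx\RR^m$ projects homeomorphically onto $P_{x(p)}$, and $W^u(p)\approx\RR$ onto $J_{y(p)}$.

Let $d_p$ be the complete distance on $P_{x(p)}$ which comes from the Riemannian metric of $W^s(p)$. Let $B_p(r)$ be the open $d_p$-ball of radius $r$ centered at $y(p)$. If $x(p)=x(q)$, the \textit{height} $\beta(p,q)$ of $q$ above $p$ is the time $\beta$ such that $\phi^\beta(p)\in W^s(q)$. We have
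\begin{equation}\label{eq:scale}
e^{-b\beta}d_p\leq d_q\leq e^{-a\beta}d_p\qquad\text{if }\beta=\beta(p,q)\geq0.
\end{equation}

Since $M$ is compact, every sequence in $\tM$ converges after passing to a subsequence and translating its terms by elements of $\Gamma$. We then say that it converges \textit{up to $\Gamma$}. By continuity of the invariant foliations, if $p_k\to p$, then:

-- every compact subset of $P_{x(p)}$ lies in $P_{x(p_k)}$ for large $k$, and $d_{p_k}\to d_p$ uniformly on it;

-- for every $r$ we have $B_{p_k}(r)\subset B_p(r+1)$ for large $k$.

We fix an orientation of $\cL$, and replace $\Gamma$ by the subgroup of index at most two which preserves it. An \textit{arc} is a compact subinterval $I=[x,x']$ of some $J_y$, with $x<x'$. If $J_w$ contains $x$ and $x'$, then it contains $I$. We put
$$U_I=P_x\cap P_{x'}=\bigcap_{t\in I}P_t,\qquad K_I=P_x\setminus U_I.$$
The open set $U_I$ is the domain of the unstable holonomy from $x$ to $x'$. Unless otherwise stated, $x$ and $x'$ denote the endpoints of the arc under consideration.

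\begin{lemma}\label{le:max}
Let $D\subset P_x$ be an embedded closed $m$-ball. If $\partial D\subset U_I$, then $D\subset U_I$.
\end{lemma}

\begin{proof}
Otherwise, since $\cO$ is open, there is a first $t\in I$ with $D\not\subset P_t$, and $t>x$. By the Jordan--Brouwer theorem, $\partial D$ bounds a compact domain $D'$ in $P_t$. For $t'<t$ close to $t$, both $D$ and $D'$ are compact domains of $P_{t'}\approx\RR^m$ bounded by $\partial D$. Hence $D=D'\subset P_t$, a contradiction.
\end{proof}

\subsection{Bridges}\label{sub:bridges}
In this subsection $\phi$ is not a suspension. It is therefore mixing, and we can use the Margulis measures (\S~\ref{sub:marg}). Let $\mu_p$ be the measure on $P_{x(p)}$ which comes from $W^s(p)$. It satisfies
\begin{equation}\label{eq:vol}
\mu_q=e^{-h\beta(p,q)}\mu_p,\qquad \inf_p\mu_p(B_p(r))>0,\qquad \mu_p(B_p(\rho))\leq C\rho^{h/a}
\end{equation}
for all $r>0$ and $\rho\geq1$. The last inequality follows from the first identity and \eqref{eq:scale}.

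\begin{definition}
Let $I$ be an arc and $w\in U_I$. The \textbf{bridge} $(w,I)$ is the unique strong unstable segment of Margulis length $1$ which lies in the weak unstable leaf $w$ and projects onto $I$. Its point on the leaf $t\in I$ is denoted by $w^t$. For $v,w\in U_I$ we write $\beta_t(v,w)=\beta(v^t,w^t)$.
\end{definition}

A bridge depends continuously on $w$ and on the endpoints of $I$. It is also determined by its initial point $w^x$, and depends continuously on it. Hence bridges form a compact set modulo $\Gamma$. For a Borel set $A\subset U_I$, the integral
\begin{equation}\label{eq:nu}
\nu_I(A)=\int_{(w,I)}\mu_p(A)\,dp,
\end{equation}
taken for the Margulis length, does not depend on $w\in U_I$ (\S~\ref{sub:marg}).

\begin{lemma}\label{le:local}
There are $\eps_0,C_0>0$ such that, for every bridge $(w,I)$, every $t\in I$ and every $u\in B_{w^x}(\eps_0)$,
$$u\in U_I,\qquad|\beta_t(w,u)|\leq C_0,\qquad d_{w^t}(w,u)\leq C_0.$$
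Moreover, for every $\eps>0$ there is $\eps'>0$ such that $B_{w^t}(\eps')\subset B_{w^x}(\eps)$ for all bridges and all $t\in I$.
\end{lemma}

\begin{proof}
The open set $\cO$ contains the product of a neighborhood of $I$ by a compact neighborhood of $w$. By continuity, the statements hold with constants valid for all bridges close to a given one. We conclude by compactness.
\end{proof}

\begin{definition}
A pair $(v,w)$ of points of $U_I$ is an \textbf{$R$-step} if there is a path from $v$ to $w$ in $U_I\cap B_{v^x}(R)$ whose points $u$ all satisfy $\beta_x(v,u)\geq-R$.
\end{definition}

Observe that $(v,u)$ is then an $R$-step for every point $u$ of the path.

\begin{lemma}\label{le:step}
For every $R$ there is $C$ such that every $R$-step satisfies
\begin{equation}\label{eq:step}
|\beta_t(v,w)|\leq C\quad\text{and}\quad d_{v^t}(v,w)\leq C\qquad\text{for all }t\in I.
\end{equation}
Suppose that bridges $(v_k,I_k)$ converge to $(v,I)$, and that the pairs $(v_k,w_k)$ satisfy \eqref{eq:step} with a fixed $C$. Then a subsequence of $(w_k,I_k)$ converges to a bridge over the same arc $I$.
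\end{lemma}

\begin{proof}
Put $3\rho=\eps_0e^{-bR}$. For $u$ on the path, $B_{u^x}(\eps_0)$ contains the $d_{v^x}$-ball of radius $3\rho$ about $u$. By \eqref{eq:vol}, a maximal $\rho$-separated subset of the path has bounded cardinality. As the path is connected, $v$ is joined to $w$ by a chain of boundedly many of its points, with consecutive distances less than $3\rho$. Applying Lemma~\ref{le:local} along the chain gives \eqref{eq:step}.

For the last statement, each endpoint of $(w_k,I_k)$ is at bounded leafwise distance from the corresponding endpoint of $(v_k,I_k)$. So their limits lie on the same weak stable leaf.
\end{proof}

\subsection{Second foliations}

\begin{definition}\label{def:second}
A \textbf{second foliation} for $\phi$ is a $\pi_1(M)$-invariant topological foliation of codimension one of $\cU$.
\end{definition}

Its preimage in $\tM$ descends to a codimension one foliation of $M$ saturated by weak unstable leaves. The existence of a second foliation is invariant under orbit equivalence. Assume in this subsection that there is one. By a \textit{leaf of $P_x$} we mean a leaf of its restriction to $P_x$.

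A \textit{box} is an embedding $\kappa:[-1,1]^{m-1}\times[-1,1]\to P_x$ which is the restriction of a foliation chart; we also call its image a box. The images of the sets $[-1,1]^{m-1}\times\{s\}$ are its \textit{slices}, and $s$ is the \textit{level} of the slice. The image of $(-1,1)^{m-1}\times(0,1)$ is its \textit{upper half}.

By compactness there are $r_0>0$ and, for every $q\in\tM$, a box $\kappa_q$ with
$$\kappa_q(0)=y(q),\qquad B_q(r_0)\subset\kappa_q\subset B_q(1),$$
such that each $\kappa_q$ is a cube of fixed size in a $\Gamma$-translate of one of finitely many charts. We choose them so that the maps $\kappa_q$ and $\kappa_q^{-1}$ have a common modulus of continuity for the distances $d_q$. Below, a quantity is called \textit{uniform} if it does not depend on $q$.

\begin{lemma}\label{le:leaves}
\begin{enumerate}
\item Every compact subset of $P_x$ lies in the interior of a box. A leaf of $P_x$ meets any box of $P_x$ in at most one slice.
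\item Suppose that $q_k\to q$, that $u_k\to u$ and $u_k'\to u'$ in $P_{x(q)}$, and that $u_k$, $u'_k$ lie on one leaf of $P_{x(q_k)}$. Then $u$, $u'$ lie on one leaf of $P_{x(q)}$.
\item Let $D$ be a closed $(m-1)$-ball in a slice of a box of $P_x$. If $\partial D\subset U_I$, then $D\subset U_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The boxes $\kappa_{\phi^s(q)}$ exhaust $P_{x(q)}$ as $s\to+\infty$. Suppose that two slices of a box lie on one leaf. They are joined by a path in the leaf and by a transverse segment, and both lie in a larger box. The level in the larger box is constant along the path and strictly monotone along the segment, which is absurd.

(2) A box containing $u$ and $u'$ in its interior lies in $P_{x(q_k)}$ for large $k$. By (1), $u_k$ and $u'_k$ have the same level in it.

(3) Otherwise, let $t>x$ be the first leaf with $D\not\subset P_t$, and take a box of $P_t$ containing $\partial D$ in its interior. For $t'<t$ close to $t$, this box lies in $P_{t'}$, and $D$ lies in one leaf of $P_{t'}$. So $\partial D$ lies in one slice of the box, where it bounds a compact domain $D'$. Now $D$ and $D'$ lie in one slice of a larger box of $P_{t'}$ and have the same boundary. Hence $D=D'\subset P_t$, a contradiction.
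\end{proof}

By (1), the leaves of $P_x$ are linearly ordered. The closed region between two distinct leaves is called a \textit{slab}.

\section{Examples}\label{sec:ex}

\subsection{Suspensions}\label{sub:susp}
Let $A\in{\rm GL}(m+1,\ZZ)$ be hyperbolic, with stable space $V^s$ and unstable line $V^u$. For its suspension, $\cU=\RR^{m+1}/V^u$, $\cL=\RR^{m+1}/V^s$ and $\cO=\cL\times\cU$. All the sets $K_I$ are empty.

\begin{proposition}\label{pro:susp}
The suspension of $A$ has a second foliation if and only if $A$ has a real eigenvalue of modulus less than $1$.
\end{proposition}

\begin{proof}
Such an eigenvalue exists exactly when $A$ preserves a hyperplane of $\cU$. The translates of this hyperplane then form a second foliation. Conversely, a second foliation is invariant under the dense group of translations of $\cU$ induced by $\ZZ^{m+1}$. By Lemma~\ref{le:leaves}(2), it is invariant under all translations. So the leaf through the origin is a closed connected subgroup of dimension $m-1$, hence a hyperplane, and it is preserved by $A$.
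\end{proof}

\subsection{Flows from Cannon--Thurston maps}\label{sub:fmp}
Let $N$ be a closed hyperbolic $3$-manifold with a quasigeodesic pseudo-Anosov flow. Then $\pi_1(N)$ acts on a circle, with an equivariant continuous surjection $f:S^1\to\partial{\mathbb H}^3$. On each ${\mathbb H}^3\times\{x\}$, flow along the geodesics ending at $f(x)$. The induced flow on $({\mathbb H}^3\times S^1)/\pi_1(N)$ is orbit equivalent to a smooth Anosov flow which is not a suspension \cite{FMP}.

Here $\cL$ is the universal covering of the circle, $P_x$ is identified with $\partial{\mathbb H}^3\setminus\{f(x)\}$, and $K_I=f(I)\setminus\{f(x)\}$. For a general flow, $K_I$ can thus be seen as a substitute for an arc of a Peano curve. By Theorem~\ref{th:main}, these flows have no second foliation.

\subsection{Dimension three}\label{sub:three}
An Anosov flow in dimension three which is not $\RR$-covered, such as the one in \cite{BL}, has two lozenges sharing an unstable side \cite{Fe}. If $x$ is the stable leaf of their common corner, then $P_x\subset P_{x'}$ for every leaf $x'$ crossing that side. So Theorem~\ref{th:koebe} fails for $m=1$.

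\section{Classification of flows with a second foliation}\label{sec:class}

Up to the statement of Theorem~\ref{th:main}, $\phi$ denotes a codimension one Anosov flow with $m\geq2$ which is not a suspension.

\subsection{Preliminary results}\label{sub:trees}
We denote by $\sigma$ a finite word in the letters $0$ and $1$, and call its length $|\sigma|$ its \textit{generation}.

\begin{definition}
Let $R\geq\max(1,1/\eps_0)$. An \textbf{$R$-tree} over an arc $I$ is a family of points $w_\sigma\in U_I$, the vertices, such that:

-- the pairs $(w_\sigma,w_{\sigma0})$ and $(w_\sigma,w_{\sigma1})$ are $R$-steps, realized by paths called the edges;

-- for every $n$, the $2^n$ balls $B_{w_\sigma^x}(1/R)$ with $|\sigma|=n$ are pairwise disjoint.
\end{definition}

The definition involves only the geometry of the leaf $x$. The next two propositions describe the tree in the other leaves $t\in I$. Their constants depend only on $R$, and $C$ is the constant of \eqref{eq:step}.

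\begin{proposition}\label{pro:fall}
There is $C_1$ such that, for every $t\in I$, the tree has an infinite branch whose edges lie in $B_{w_\emptyset^t}(C_1)$ and whose vertices converge in $P_t$.
\end{proposition}

\begin{proof}
Fix $t$, and write $\beta(\sigma)=\beta_t(w_\emptyset,w_\sigma)$. By Lemma~\ref{le:local}, for some uniform $\eps'$ the balls $B_{w_\sigma^t}(\eps')$ of one generation are disjoint. Hence \eqref{eq:scale} and \eqref{eq:vol} give the following packing bound. For $q$ in the leaf $t$ and $\rho\geq1$, each generation has at most $C'\rho^{h/a}$ vertices in $B_q(\rho)$ with $\beta(q,w_\sigma^t)\geq-1$.

We claim that, for some uniform $N$, there is $\sigma$ with $|\sigma|=N$ and $\beta(\sigma)<-1$. Put $H=\Lambda\log N$, where $\Lambda$ is a large constant, and $q=\phi^H(w_\emptyset^t)$. Call $\sigma$ \textit{high} if $|\sigma|\leq N$, $\beta(\sigma)\geq H$, and $\beta<H$ on all its proper ancestors.

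By \eqref{eq:step}, a high vertex lies in $B_q(2CN)$ and has generation at least $H/C$. By the packing bound, there are at most $C''N^{1+h/a}$ high vertices. Together they have at most $C''N^{1+h/a}\,2^{N-H/C}$ descendants of generation $N$. We fix $\Lambda$ so that this is less than $2^{N-1}$ for all large $N$.

The other vertices of generation $N$ number at least $2^{N-1}$. They also lie in $B_q(2CN)$, hence in $B_{w_\emptyset^t}(2CN^{1+b\Lambda})$. By the packing bound at $w_\emptyset^t$, only polynomially many of them satisfy $\beta\geq-1$. This proves the claim.

The descendants of any vertex form an $R$-tree, so we can iterate the claim. We obtain a branch along which $\beta(\sigma)\leq1+CN-|\sigma|/N$. By \eqref{eq:scale} and \eqref{eq:step}, the $d_{w_\emptyset^t}$-diameters of its edges are bounded by the terms of a uniform convergent geometric series.
\end{proof}

\begin{proposition}\label{pro:rise}
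There are $c,C_2>0$, leaves $t_k\in I$ and words $\sigma_k$ with $|\sigma_k|\to\infty$, such that
$$\beta_{t_k}(w_\tau,w_{\sigma_k})\geq c\,(|\sigma_k|-|\tau|)$$
for every ancestor $\tau$ of $\sigma_k$, and such that $w_\emptyset\in B_{w_{\sigma_k}^{t_k}}(C_2)$.
\end{proposition}

\begin{proof}
Let $A_n$ be the union of the balls $B_{w_\sigma^x}(1/R)$ of generation $n$. Compute \eqref{eq:nu} for one of them on the bridge $(w_\sigma,I)$. By Lemma~\ref{le:local} and \eqref{eq:vol}, its $\nu_I$-measure is at least a uniform $c_0>0$. Thus $\nu_I(A_n)\geq c_02^n$. Now compute $\nu_I(A_n)$ on the bridge $(w_\emptyset,I)$, which has length $1$. We find $t\in I$ with
$$\mu_{w_\emptyset^t}(A_n)\geq c_02^n.$$

Write $\beta(\sigma)=\beta_t(w_\emptyset,w_\sigma)$, and let $H\geq0$ be its maximum over $|\sigma|\leq n$. Put $q=\phi^H(w_\emptyset^t)$. Then $A_n\subset B_q(Cn+C_0+1)$, so \eqref{eq:vol} gives
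$$c_02^n\leq C'e^{hH}n^{h/a}.$$
With $c=(\log2)/(3h)$, we get $H\geq2cn$ for large $n$.

Choose $\sigma$ which maximizes $\beta(\sigma)-c|\sigma|$ over $|\sigma|\leq n$. The maximum is at least $cn$, so $|\sigma|\geq cn/C$. Maximality gives the required inequality for every ancestor $\tau$. The edge leaving $\tau$ towards $\sigma$ then has $d_{w_\sigma^t}$-diameter at most $2Ce^{-ac(|\sigma|-|\tau|)}$. Summing over $\tau$ gives the last statement.
\end{proof}

The next lemma produces trees. It is here that $m\geq2$ is essential.

\begin{lemma}\label{le:tree}
Let $\cC$ be a closed $\Gamma$-invariant set of bridges. Assume that there is $R_0$ such that, whenever $(w,I)\in\cC$:

-- $(v,I)\in\cC$ for all $v\in U_I$;

-- $K_I$ is not empty, and $d_{w^x}(w,K_I)\leq R_0$.

\noindent Then, for some $R$, every $(w,I)\in\cC$ is the root of an $R$-tree with $\beta_x(w_\sigma,w_{\sigma i})\leq-1$ for all $\sigma$ and $i$. Every branch of this tree converges in $P_x$ to a point of $K_I$.
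\end{lemma}

\begin{proof}
Let $V$ be the component of $U_I$ containing $w$. Its frontier $\partial V$ in $P_x$ is a non-empty subset of $K_I$. It is not a single point $z$: since $P_x\setminus\{z\}$ is connected, we would have $K_I=\{z\}$, against Lemma~\ref{le:max}. As $v\in V$ tends to a point of $\partial V$, we have $\beta_x(w,v)\to-\infty$, because $B_{v^x}(\eps_0)\subset U_I$.

We first find uniform $R_1$ and $\delta>0$ such that $\partial V\cap B_{w^x}(R_1)$ has $d_{w^x}$-diameter greater than $\delta$. For a given bridge, choose $v_0,v_1\in V$ so close to two distinct points of $\partial V$ that the closures of the balls $B_{v_i^x}(R_0)$ are disjoint. Join $w$ to $v_0$ and $v_1$ by paths in $V$. This configuration persists for all nearby bridges. For those in $\cC$, each of the two closed balls meets the corresponding set $K_I$, hence the frontier of the corresponding component. Compactness of $\cC$ modulo $\Gamma$ gives $R_1$ and $\delta$.

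Fix $T\geq1$ such that $(R_1+1)e^{-aT}/(1-e^{-aT})<\delta/2$. For every bridge in $\cC$ there are $w_0,w_1\in V\cap B_{w^x}(R_1)$ with
$$d_{w^x}(w_0,w_1)>\delta,\qquad\beta_x(w,w_i)<-T.$$
These conditions again persist for nearby bridges, together with paths from $w$ to $w_0$ and $w_1$. By compactness, we may require $(w,w_0)$ and $(w,w_1)$ to be $R$-steps for a uniform $R\geq\max(1,1/\eps_0)$.

Now iterate. The descendants of $w_i$, together with their balls of radius $1/R$, stay within $d_{w^x}$-distance less than $\delta/2$ of $w_i$. The same holds at every vertex, so the balls of one generation are disjoint. Every branch converges in $P_x$. Its limit lies in $K_I$, since $d_{w^x}(w_\sigma,K_I)\leq R_0e^{-aT|\sigma|}$.
\end{proof}

\subsection{The distortion theorem}\label{sub:koebe}

\begin{theorem}\label{th:koebe}
Let $\phi$ be a codimension one Anosov flow, with $\dim M\geq4$, which is not a suspension. There is $R_0$ such that, for either orientation of $\cL$ and every bridge $(w,I)$, the set $K_I$ is not empty and
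\begin{equation}\label{eq:koebe}
\eps_0\leq d_{w^x}(w,K_I)\leq R_0.
\end{equation}
In particular, $P_x\not\subset P_{x'}$ whenever $x\neq x'$.
\end{theorem}

The lower bound is part of Lemma~\ref{le:local}. The rest of this subsection proves the upper bound.

For $q\in\tM$, put $J^+(q)=\{t\in J_{y(q)}:t>x(q)\}$. Let
$$\cS=\{q\in\tM: P_{x(q)}\subset P_t\text{ for all }t\in J^+(q)\}.$$
This set is $\Gamma$-invariant. It is closed: if $q_k\to q$, then any given $z\in P_{x(q)}$ and $t\in J^+(q)$ lie in $P_{x(q_k)}$ and $J^+(q_k)$ for large $k$. The same argument gives:

\medskip
$(*)$ \textit{Let $q_k\to q$, and let $[x_k,x'_k]$ be the projections of strong unstable segments starting at $q_k$ whose lengths tend to infinity. Every $t\in J^+(q)$ lies in $(x_k,x_k')$ for large $k$. If $P_{x_k}\subset P_t$ for all $t\in[x_k,x'_k)$, then $q\in\cS$.}
\medskip

Call an arc $I$ \textit{sudden} if $K_I\neq\emptyset$ but $P_x\subset P_t$ for all $t\in[x,x')$.

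\begin{lemma}\label{le:sudden}
There is no sudden arc.
\end{lemma}

\begin{proof}
Let $\cC$ be the set of bridges over sudden arcs. We check the hypotheses of Lemma~\ref{le:tree}.

Suppose that $(w_k,I_k)\in\cC$, with $I_k=[x_k,x'_k]$, and that $d_{w_k^{x_k}}(w_k,K_{I_k})\to\infty$. Flow $w_k^{x_k}$ forward to the point $q_k$ where $d_{q_k}(w_k,K_{I_k})=1$. Let $z_k\in K_{I_k}$ realize this distance. The segment of $W^u(q_k)$ over $I_k$ has length tending to infinity. Up to $\Gamma$ we have $q_k\to q$, and $q\in\cS$ by $(*)$. For large $k$, the point $y(q)$ lies in $B_{q_k}(1)\subset U_{I_k}$, so that $x'_k\in J^+(q)$. Also $z_k\in P_{x(q)}$ for large $k$. Since $q\in\cS$, we get $z_k\in P_{x'_k}$, a contradiction. So $d_{w^x}(w,K_I)$ is bounded on $\cC$.

Now let $(w_k,I_k)\in\cC$ converge to a bridge $(w,I)$. As above, $P_x\subset P_t$ for $t\in[x,x')$. By the bound just proved, we may assume that points $z_k\in K_{I_k}$ converge to some $z\in P_x$. Since $\cO$ is open, $z\notin P_{x'}$. So $I$ is sudden, and $\cC$ is closed.

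If $I$ is sudden, Lemma~\ref{le:tree} therefore provides a tree over $I$. By Proposition~\ref{pro:fall}, one of its branches converges in $P_{x'}$, to some point $z'$. It also converges in $P_x$, to some $z\in K_I$. For $t<x'$ close to $x'$, both $z$ and $z'$ lie in $P_t$, which is a Hausdorff open subset of $\cU$. Hence $z=z'\in P_{x'}$, which contradicts $z\in K_I$.
\end{proof}

\begin{lemma}\label{le:oneway}
If $K_I\neq\emptyset$ for one arc, then \eqref{eq:koebe} holds for all bridges, for some $R_0$.
\end{lemma}

\begin{proof}
Otherwise, there are bridges along which $d_{w^x}(w,K_I)$ tends to infinity, or is infinite. A limit bridge satisfies $P_x\subset P_t$ for all $t\in[x,x')$. Flowing it forward and applying $(*)$, we find a point $q\in\cS$.

Let $q'$ be any point of the weak stable leaf of $q$. Since $q\in\cS$, the ray $J^+(q)$ is an initial part of $J^+(q')$. If they were different, the first point $x''$ of $J^+(q')\setminus J^+(q)$ would give a sudden arc $[x(q),x'']$, because $y(q)\notin P_{x''}$. So $J^+(q')=J^+(q)$, and $q'\in\cS$.

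Thus $\cS$ contains a weak stable leaf. The $\Gamma$-translates of this leaf are dense, so $\cS=\tM$. Then every $K_I$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:koebe}]
By Proposition~\ref{pro:split}, some $K_I$ is non-empty for one of the two orientations. Lemma~\ref{le:oneway} gives \eqref{eq:koebe} for that orientation. To apply the lemma to the other one, we need an arc $[x,t]$ with $P_t\not\subset P_x$.

Apply Lemma~\ref{le:tree} to the set of all bridges, and then Proposition~\ref{pro:rise} to the resulting tree. Up to $\Gamma$, the bridges at $w_{\sigma_k}$ converge to a bridge, which we call $(v_0,I)$ with $I=[x,x']$, and the $t_k$ converge to some $t\in I$. By Lemma~\ref{le:step} and a diagonal argument, for every $j$ the bridges at the $j$-th ancestor of $w_{\sigma_k}$ converge to a bridge $(v_j,I)$. In the limit,
$$\beta_t(v_0,v_j)\leq-cj,\qquad d_{v_j^t}(v_j,v_{j-1})\leq C,\qquad\beta_x(v_0,v_j)\geq j.$$
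By the first two inequalities, $v_j$ converges in $P_t$ to a point $z$. If $z$ were in $P_x$, the convergence would also hold in $P_x$. By the third inequality, the balls $B_{v_j^x}(\eps_0)\subset U_I$ would then cover $P_x$, whereas $K_I\neq\emptyset$. So $z\in P_t\setminus P_x$.
\end{proof}

We will use the theorem in the following form, which is immediate from \eqref{eq:scale} and \eqref{eq:koebe}.

\begin{lemma}\label{le:use}
For every $\rho\geq1$ there is $R$ with the following property. Let $q$ be a point of the leaf $x$ such that $B_q(\rho)$ meets $K_I$. Let $v$ be joined to $w$ by a path in $B_q(\rho)$ which stays at $d_q$-distance at least $1/\rho$ from $K_I$. Then $|\beta(q,v^x)|\leq R$, and $(v,w)$ is an $R$-step.\qed
\end{lemma}

\subsection{Trees and second foliations}\label{sub:main}

\begin{theorem}\label{th:main}
A codimension one Anosov flow with $\dim M\geq4$ has a second foliation if and only if it is orbit equivalent to the suspension of a hyperbolic toral automorphism having a real eigenvalue of modulus less than $1$.
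\end{theorem}

By the Franks--Newhouse theorem (\S~\ref{sub:cross}) and Proposition~\ref{pro:susp}, it is enough to prove that a flow with a second foliation is a suspension. \textit{Until the end of this section, we assume that $\phi$ has a second foliation and is not a suspension.} We look for a contradiction.

Fix a uniform $\eps_1>0$ such that, for every bridge, $B_{w^x}(2\eps_1)$ lies in a box contained in $B_{w^x}(\eps_0)$, hence in $U_I$.

\begin{definition}
An $R$-tree is \textbf{tied} if, for some $R'$, every vertex of large enough generation has a companion $w'_\sigma\in B_{w_\sigma^x}(\eps_1)$ such that:

-- the $d_{w_\sigma^x}$-distance from $w'_\sigma$ to the leaf of $P_x$ through $w_\sigma$ is at least $1/R'$;

-- for every $t\in I$, each of $w_\sigma$ and $w'_\sigma$ is joined to $B_{w_\emptyset^t}(R')$ by a path contained in $U_I$ and in one leaf.
\end{definition}

\begin{proposition}\label{pro:tied}
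There is no tied tree.
\end{proposition}

\begin{proof}
Take $\sigma_k$ and $t_k$ as in Proposition~\ref{pro:rise}, and put $q_k=w_{\sigma_k}^{t_k}$. Up to $\Gamma$, the bridges at $w_{\sigma_k}$ converge to a bridge $(v,I_\infty)$, the points $q_k$ converge to $v^t$ for some $t\in I_\infty$, and the companions converge to a point $v'$. Both $v$ and $v'$ lie in the interior of a box $\kappa\subset U_{I_\infty}$.

The height of $q_k$ above $w_\emptyset^{t_k}$ tends to infinity. So the ball $B_{w_\emptyset^{t_k}}(R')$ has $d_{q_k}$-diameter tending to $0$. It meets $B_{q_k}(C_2)$, so we may assume that it converges to a point $z\in P_t$. The leaves of $P_{t_k}$ through $w_{\sigma_k}$ and $w'_{\sigma_k}$ both meet this ball. By Lemma~\ref{le:leaves}(2), $v$ and $v'$ lie on the leaf of $P_t$ through $z$. They therefore lie on one slice of $\kappa$.

Then the distance from $w'_{\sigma_k}$ to the slice of $\kappa$ through $w_{\sigma_k}$ tends to $0$. This contradicts the first property of companions.
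\end{proof}

It remains to construct a tied tree. Call $z\in K_I$ \textit{one-sided} if it is the center of a box of $P_x$ whose upper half lies in $U_I$. Since a box can be turned upside down, either side is allowed. We distinguish two cases.

\subsection{One-sided case}\label{sub:one}
Assume that some $K_I$ has a one-sided point $z$. Let $\kappa$ be a corresponding box, and $\ell$ its central slice.

We choose points $z_\sigma\in K_I\cap\ell$, and points $q_\sigma$ in the leaf $x$ with $y(q_\sigma)=z_\sigma$ and $\beta(q_\sigma,q_{\sigma i})=-T$. Here $T$ is a large constant. We write $\kappa_\sigma=\kappa_{q_\sigma}$, turned so that its upper half is on the same side of $\ell$ as that of $\kappa$.

Start with $z_\emptyset=z$, and take $q_\emptyset$ so low that $\kappa_\emptyset$ lies in the interior of $\kappa$. Put $z_{\sigma0}=z_\sigma$. Since $z_\sigma\in K_I$, Lemma~\ref{le:leaves}(3) provides a point
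$$z_{\sigma1}\in K_I\cap\kappa_\sigma\big(\partial[-\tfrac12,\tfrac12]^{m-1}\times\{0\}\big).$$
By equicontinuity, we can fix $T$ so that $\kappa_{\sigma0}$ and $\kappa_{\sigma1}$ are always disjoint and contained in $\kappa_\sigma([-\frac34,\frac34]^m)$. The upper halves of all these boxes lie in that of $\kappa$, hence in $U_I$.

Put $w_\sigma=\kappa_\sigma(0,\frac12)$. The $d_{q_\sigma}$-distance from $w_{\sigma i}$ to $\ell$ is bounded below, so the level of $w_{\sigma i}$ in $\kappa_\sigma$ is at least a uniform positive number. Take as edge from $w_\sigma$ to $w_{\sigma i}$ the straight segment in the coordinates of $\kappa_\sigma$. It stays at a uniform $d_{q_\sigma}$-distance from the complement of the upper half, hence from $K_I$. By Lemma~\ref{le:use}, the edges give $R$-steps and $\beta(q_\sigma,w_\sigma^x)$ is bounded. For $R$ large, $B_{w_\sigma^x}(1/R)\subset\kappa_\sigma$, so we have an $R$-tree.

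Put $w'_\sigma=\kappa_\sigma(0,\frac12+\eta)$, for a small fixed $\eta>0$. These points lie in $B_{w_\sigma^x}(\eps_1)$ and have the first property of companions.

Now let $t\in I$, and consider the branch given by Proposition~\ref{pro:fall}. Its edges form a path in $B_{w_\emptyset^t}(C_1)$. This path stays in the upper half of $\kappa$, starts at $w_\emptyset$, and converges in $P_x$ to a point of $\ell$. So it crosses every slice of $\kappa$ lying strictly between $\ell$ and $w_\emptyset$. If $|\sigma|$ is large, independently of $t$, then $w_\sigma$ and $w'_\sigma$ lie in the interiors of such slices, and these interiors are contained in $U_I$. The tree is therefore tied, which contradicts Proposition~\ref{pro:tied}.

\subsection{Two-sided case}\label{sub:two}
Assume now that no set $K_I$ has a one-sided point. We first make this assumption uniform.

\begin{lemma}\label{le:two}
There is $\delta>0$ with the following property. For every arc $I$, and every $q$ in the leaf $x$ with $y(q)\in K_I$, the box $\kappa_q$ contains a point of $K_I$ of level at least $\delta$ and a point of $K_I$ of level at most $-\delta$.
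\end{lemma}

\begin{proof}
Otherwise, turning boxes if necessary, there are $I_k$ and $q_k$ such that $y(q_k)\in K_{I_k}$ and $K_{I_k}$ has no point of level at least $1/k$ in $\kappa_{q_k}$. Up to $\Gamma$, the points $q_k$ converge to some $q$, and the boxes converge to a box $\kappa$ centered at $y(q)$.

Let $w=\kappa(0,\frac12)$. By Lemma~\ref{le:use}, the bridges $(w,I_k)$ start at bounded height with respect to $q_k$. We may assume that they converge to a bridge $(w,I)$, where $I$ starts at $x(q)$. Let $u$ be in the upper half of $\kappa$. By Lemma~\ref{le:use} again, there is $R$ such that $(w,u)$ is an $R$-step over $I_k$ for all large $k$. So $u\in U_I$ by Lemma~\ref{le:step}. On the other hand $y(q)\notin U_I$, since $\cO$ is open. Thus $y(q)$ is one-sided, a contradiction.
\end{proof}

The tree will be obtained by sliding thinner and thinner slabs along the leaves until they meet $K_I$.

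\subsubsection{Bricks}
Let $S\subset P_x$ be a slab and $u\in S$. Let $q=q(u,S)$ be the point of the leaf $x$, with $y(q)=u$, for which the larger of the $d_q$-distances from $u$ to the two boundary leaves of $S$ is $r_0/2$. It depends continuously on $u$. Every leaf of $S$ meets the closure of $B_q(r_0/2)$, since this connected set meets both boundary leaves.

The \textit{brick} at $u$ is $Q(u,S)=S\cap\kappa_q$. It is the union of the slices of $\kappa_q$ with levels in an interval $[s,s']$, whose length has a uniform positive lower bound. Its \textit{center} is $\kappa_q(0,\frac{s+s'}2)$. The brick is \textit{good} if it lies in $U_I$ and if $K_I\cap S$ meets $B_q(2)$.

\begin{lemma}\label{le:slide}
Let $\gamma:[0,1]\to S$ be a path in one leaf, with $Q(\gamma(0),S)\subset U_I$ and $\gamma(1)\in K_I$. There is $r_1$ such that $Q(\gamma(r_1),S)$ is good and $Q(\gamma(r),S)\subset U_I$ for all $r\leq r_1$. Every point of $Q(\gamma(r_1),S)$ is joined to $Q(\gamma(0),S)$ by a path contained in $U_I$ and in one leaf.
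\end{lemma}

\begin{proof}
Write $q_r=q(\gamma(r),S)$. Let $r_*$ be the infimum of the $r$ for which $Q(\gamma(r),S)$ meets $K_I$. Take $r_1$ slightly smaller than $r_*$, or $r_1=0$ if $r_*=0$. For $r$ close to $r_*$, the brick at $\gamma(r)$ lies in $B_{q_r}(1)\subset B_{q_{r_1}}(2)$. So the brick at $\gamma(r_1)$ is good.

If $r$ and $r'$ are close, the closure of $B_{q_r}(r_0/2)$ lies in $B_{q_{r'}}(r_0)$. Hence, in every leaf of $S$, the slices of the two bricks intersect. This proves the last statement.
\end{proof}

There is a good brick. Indeed, take any arc $I$, and a box centered at a point of $K_I$ in the frontier of $U_I$. Suppose that every slice lies either in $U_I$ or in $K_I$. The levels of the slices of the first kind then form a non-empty open set which does not contain $0$. An endpoint in $(-1,1)$ of one of its components gives a one-sided point, which is excluded. So some slice contains a path from $U_I$ to $K_I$. Lemma~\ref{le:slide} applies to this path and a thin enough slab around it.

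\subsubsection{Branching}
Let $Q=Q(u,S)$ be a good brick with center $w$, and put $q=q(u,S)$. We construct from it two good bricks $Q_0$ and $Q_1$. We work in the larger box $\hat\kappa=\kappa_{\phi^{T_0}(q)}$, where $T_0$ is a constant such that $B_q(4)\subset\hat\kappa$. Levels now refer to $\hat\kappa$. By equicontinuity, all the constants below are uniform.

The levels of $S$ form an interval of length at least some $\theta_1>0$. Choose $z_0\in K_I\cap S\cap B_q(2)$. Apply Lemma~\ref{le:two} at $z_0$, at a fixed height below $q$, so low that the levels of the small box vary by less than $\theta_1/2$. Use the side on which $S$ extends further from $z_0$. We obtain $z_1\in K_I\cap S\cap B_q(3)$, whose level differs from that of $z_0$ by at least some $\theta_2>0$.

Fix a small $\eta<\min(\theta_1,\theta_2)/3$. For $i=0,1$, let $S_i\subset S$ be a slab which contains $z_i$ and whose levels form an interval of length $\eta$. These two slabs are disjoint. Let $u_i$ be a point of the leaf of $z_i$ in the closure of $B_q(r_0/2)$. If $\eta$ is small enough, then $Q(u_i,S_i)\subset Q$. Let $\gamma_i$ be the straight segment from $u_i$ to $z_i$ in the coordinates of $\hat\kappa$. Lemma~\ref{le:slide} gives a good brick $Q_i=Q(\gamma_i(r_1),S_i)$. Let $w_i$ be its center.

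We check that $(w,w_i)$ is an $R$-step for a uniform $R$. Since $\eta$ is fixed, the heights of the points $q(\gamma_i(r),S_i)$ with respect to $q$ are uniformly bounded. Shift the segment $\gamma_i([0,r_1])$ towards the middle level of $S_i$, by a very small uniform amount. The shift of $\gamma_i(r)$ is then the center of a $d_q$-ball of uniform radius contained in $Q(\gamma_i(r),S_i)$. Join $w$ to the beginning of the shifted segment by a straight segment in $Q$. Join its end to $w_i$ by a straight segment in $Q_i$. The resulting path is uniformly bounded for $d_q$. It stays at a uniform distance from $K_I$, since all these bricks lie in $U_I$. So Lemma~\ref{le:use} applies.

\subsubsection{The tree}
By iteration we obtain good bricks $Q_\sigma$, with centers $w_\sigma$, in nested slabs $S_\sigma$. The slabs of one generation are disjoint. By Lemma~\ref{le:use}, $w_\sigma^x$ is at bounded height with respect to the point $q$ defining $Q_\sigma$. Hence $B_{w_\sigma^x}(1/R)\subset Q_\sigma$ for $R$ large, and the $w_\sigma$ form an $R$-tree.

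Let $w'_\sigma\in Q_\sigma$ be obtained from $w_\sigma$ by a small fixed change of level in the box defining $Q_\sigma$. It has the first property of companions. By Lemma~\ref{le:slide} and induction, every point of $Q_\sigma$ is joined to $Q_\emptyset$ by a path contained in $U_I$ and in one leaf. Finally, $Q_\emptyset$ is a compact subset of $U_I$, so for some $R'$ it lies in $B_{w_\emptyset^t}(R')$ for all $t\in I$.

The tree is tied, which contradicts Proposition~\ref{pro:tied}. This completes the proof of Theorem~\ref{th:main}.\qed

\section{Conclusion}\label{sec:concl}

\subsection{Foliations with $C^1$ leaves}
We say that a continuous subbundle is \textit{tangent to a foliation} if it is the tangent bundle of a continuous foliation with $C^1$ leaves.

\begin{corollary}\label{cor:unique}
Let $\phi$ be a codimension one Anosov flow, with $\dim M\geq4$, which is not a suspension. Then $E^s\oplus\RR X$ is the only continuous hyperplane field which contains $X$ and is tangent to a foliation.
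\end{corollary}

\begin{proof}
Let $F$ be such a field. Its leaves are unions of orbits, so $F$ is invariant. At a periodic point, an invariant subspace of $E^s\oplus E^u$ is the sum of its intersections with $E^s$ and $E^u$. So, at such a point, either $F=E^s\oplus\RR X$ or $F\supset E^u$. These two conditions are closed and mutually exclusive. Periodic points are dense and $M$ is connected, so one of them holds everywhere.

Suppose that $F\supset E^u$. Since $E^u$ is uniquely integrable, the leaves tangent to $F$ are unions of weak unstable leaves. They are transverse to the strong stable leaves, and so they induce a second foliation. This contradicts Theorem~\ref{th:main}.
\end{proof}

\subsection{Dominated splittings and joint integrability}\label{sub:dom}

\begin{corollary}\label{cor:dom}
Let $\phi$ be a codimension one Anosov flow with $\dim M\geq4$, and let $E\subset E^s$ be a continuous invariant subbundle of corank one. Assume that $E\oplus\RR X\oplus E^u$ is tangent to a foliation, or that $E\oplus E^u$ is tangent to an invariant foliation. Then $\phi$ is orbit equivalent to the suspension of a hyperbolic toral automorphism.
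\end{corollary}

\begin{proof}
Saturating by the flow reduces the second case to the first, where Corollary~\ref{cor:unique} applies.
\end{proof}

When $E$ is the weak bundle of a dominated splitting $E^s=E^{ss}\oplus E$ with $\dim E^{ss}=1$, the first hypothesis is dynamical coherence. In dimension four, every non-trivial dominated splitting of $E^s$ has this form.

A non-zero subbundle of $E^s$ jointly integrable with $E^u$ is the exceptional alternative in a recent rigidity theorem of A.~Gogolev \cite[Theorem~1]{Go}. Suppose that $\dim M=4$ and $\dim E^u=1$. By Corollary~\ref{cor:dom}, and by \cite{Pl1} when the subbundle is all of $E^s$, this alternative occurs only for suspensions.

\subsection{Limits of the method}\label{sub:open}
Our argument uses that the leaves of a second foliation separate the stable leaves, and that they do not merge. It therefore leaves open the case of invariant foliations of higher codimension in $\cU$, which can occur only for $\dim M\geq5$, and the case of dominated splittings which are not dynamically coherent. Nor does it decide whether every Anosov flow in dimension four which is not a suspension comes from a Cannon--Thurston map. Theorem~\ref{th:koebe} and Propositions~\ref{pro:fall} and~\ref{pro:rise} apply to all these flows.

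\section{Appendix}\label{sec:app}

\subsection{Leaf spaces of codimension one flows}\label{sub:ver}
The following facts go back to Verjovsky \cite{Ve}; see also \cite{Ma2,BM1}.

-- A codimension one Anosov flow with $\dim M\geq4$ is transitive. Its periodic orbits are dense, and so is each weak leaf. The same holds on finite coverings.

-- In $\tM$, weak leaves are simply connected. Each weak stable leaf is closed and separates $\tM$, and it meets each strong unstable leaf at most once.

With the local product structure, the second fact gives the description of $\cO$, $P_x$, $J_y$ and arcs in Section~\ref{sec:prel}.

\subsection{Cross-sections}\label{sub:cross}
A transitive Anosov flow which is not mixing is a suspension \cite{Pl1}. By the theorem of Franks and Newhouse \cite{Fr,Ne}, a codimension one Anosov flow which is a suspension is orbit equivalent to the suspension of a hyperbolic toral automorphism. The next criterion is classical (see \cite{BM2}); we recall how it follows from the solvable case.

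\begin{proposition}\label{pro:split}
If $K_I$ is empty for every arc and for both orientations, then $\phi$ is a suspension.
\end{proposition}

\begin{proof}
The set $P_x$ is then locally constant in $x$. So $\cO=\cL\times\cU$, and $\cL=J_y\approx\RR$ for every $y$. A non-trivial element of $\Gamma$ which fixes a leaf $x$ preserves the lift $(x,y)$ of a periodic orbit. It acts on $J_y=\cL$ as a contraction or an expansion, so it has no other fixed point there. By Solodov's theorem (see \cite{Gh2}), a group of increasing homeomorphisms of $\RR$ whose non-trivial elements have at most one fixed point is solvable. Finally, a codimension one Anosov flow on a manifold with solvable fundamental group is a suspension \cite{Pl2,Ma1}.
\end{proof}

\subsection{Margulis measures}\label{sub:marg}
A mixing Anosov flow carries continuous families of measures $\mu^s$ and $\mu^u$ on its strong stable and strong unstable leaves \cite{Mar}. They are locally finite, non-atomic and positive on open sets. They have the following properties:

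-- the map $\phi^s$ multiplies $\mu^s$ by $e^{-hs}$ and $\mu^u$ by $e^{hs}$;

-- a holonomy $p\mapsto p'$ between strong unstable segments, along weak stable leaves, has Jacobian $e^{h\beta(p,p')}$ for $\mu^u$.

For two bridges over the same arc, corresponding points $p$ and $p'$ therefore satisfy $\mu_{p'}=e^{-h\beta(p,p')}\mu_p$ and $dp'=e^{h\beta(p,p')}dp$. This is why the integral \eqref{eq:nu} does not depend on the bridge.

\end{document}
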